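\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Porous medium flow with memory]{H\"older continuity for porous medium flow with fractional pressure and memory: a proof by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the H\"older regularity theorem of Allen, Caffarelli and Vasseur for the equation
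\[
\D_t^{\alpha}u-\dv\bigl(u\nabla(-\Delta)^{-\sigma}u\bigr)=f,\qquad 0<\sigma<1/2,
\]
where $\D_t^\alpha$ is a Caputo-type derivative with a measurable kernel. We integrate the equation over the set where the solution crosses a barrier. On this set the equation behaves like a linear one, and one $L^1$ inequality replaces the energy estimates and Sobolev embeddings of the earlier proof.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of a gas density in a porous medium when the pressure is nonlocal and the medium has memory. The pressure law $p=(-\Delta)^{-\sigma}u$ leads to the equation
\begin{equation}\label{e:local}
\partial_tu=\dv\bigl(u\nabla(-\Delta)^{-\sigma}u\bigr).
\end{equation}
Its weak solutions were constructed in \cite{cv11} and shown to be H\"older continuous in \cite{csv13,cv15}. The method of \cite{csv13} was later adapted to nonlinear pressures \cite{itv20} and to anisotropic ones \cite{cgps26}. Fractional time derivatives appear in porous media in the work of Caputo \cite{c99}. De Giorgi's method was carried over to them in \cite{acv16}, and applied to a different nonlocal porous medium equation in \cite{dna18}.

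Allen, Caffarelli and Vasseur \cite{acv17} combined the two effects in the equation
\begin{equation}\label{e:main}
\D_t^{\alpha}u-\dv\bigl(u\nabla(-\Delta)^{-\sigma}u\bigr)=f\quad\text{in }(0,T]\times\R^n,\qquad u=u_0\quad\text{for }t\le0.
\end{equation}
Here $0<\alpha<1$, $0<\sigma<1/2$, and
\[
\D_t^\alpha u(t,x)=\int_{-\infty}^t[u(t,x)-u(s,x)]K(t,s,x)\,ds .
\]
We have absorbed a normalizing constant into $K$. The kernel is only measurable, and for all $t\in\R$ and $h>0$ it satisfies
\begin{equation}\label{e:K}
\Lambda^{-1}h^{-1-\alpha}\le K(t,t-h,x)=K(t+h,t,x)\le\Lambda h^{-1-\alpha}.
\end{equation}
They constructed weak solutions by approximation, and their main theorem says that these solutions are H\"older continuous. We know of no other proof of that theorem, and our purpose is to give a simpler one.

\subsection{Accounting for the degeneracy}
The diffusion in \eqref{e:main} vanishes with $u$. In \cite{csv13,itv20} this is handled by testing with a truncation of $\log(u/\phi)$, where $\phi$ is a barrier, and in \cite{acv17} with a truncated power of $u/\phi$. Most of the work then goes into absorbing the many error terms into a fractional Sobolev energy.

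We test with the indicator function of $E=\{u<\phi\}$. At a fixed time $u=\phi$ on $\partial E$, so formally the divergence theorem gives
\[
\int_E\dv\bigl(u\nabla(-\Delta)^{-\sigma}u\bigr)\,dx=\int_E\dv\bigl(\phi\nabla(-\Delta)^{-\sigma}u\bigr)\,dx .
\]
The operator on the right is linear in $u$. Its kernel is explicit, and is positive up to an integrable error even where $\phi$ vanishes. Only pairs of points on opposite sides of $\partial E$ contribute, so no energy appears and nothing has to be absorbed. The resulting inequality applies from above and from below, whether or not the equation degenerates.

Several ingredients are borrowed. Testing with a sign goes back to Kato \cite{k72}, and the convexity remainder in Section \ref{s:level} is the one behind the inequality of C\'ordoba and C\'ordoba \cite{cc03}. The use of interactions across a level set, with barriers of heights $\lambda$ and $\lambda^2$, comes from \cite{ccv11}; see also \cite{c17}. Spreading information first in space and then in time comes from \cite{acv16}. The pull-up and pull-down alternative, and barriers whose gradient is controlled by a power of the barrier, come from \cite{csv13}. The extension to negative times is from \cite{acv17}. We also use the standard iteration on measures of level sets \cite{s65}, intrinsic scaling \cite{d93}, and the elementary bound of \cite[Lemma 6.1]{dpv12}. We prove each of these steps in the form we need.

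\subsection{Overview of the main result}
The following is \cite[main regularity theorem]{acv17}. The approximation to which it refers is recalled in Section \ref{s:approx}.

\begin{theorem}\label{t:main}
Let $f\ge0$ be bounded, and let $u_0\ge0$ have finite $C^2(\R^n)$ norm. Let $u$ be a solution of \eqref{e:main} obtained by approximation. Then, after a change on a null set, $u(0,\cdot)=u_0$ and
\[
|u(t,x)-u(s,y)|\le C\bigl(|t-s|+|x-y|\bigr)^\beta\qquad\text{on }[0,T]\times\R^n .
\]
The exponent $\beta\in(0,1)$ depends only on $n,\alpha,\sigma,\Lambda$. The constant $C$ depends only on these and on $\|u\|_{L^\infty}$, $\|f\|_{L^\infty}$ and $\|u_0\|_{C^2}$.
\end{theorem}

To construct $u$, the authors of \cite{acv17} assume that $u_0$ and $f$ decay exponentially, and that $\sigma<1/4$ if $n=1$. Neither assumption enters our proof. We do not reprove existence: as in \cite{acv17}, the construction is the hypothesis of the theorem.

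\subsection{Future directions}
We use $\sigma<1/2$ to make the kernel of the pressure gradient integrable at infinity, so the range $\sigma\ge1/2$ is not covered. Our estimate is uniform in the time step (Proposition \ref{p:decay}). It would be interesting to find an analogue for fully discrete schemes such as those in \cite{pw26}.

\subsection{Outline}
Section \ref{s:discrete} contains the one fact we need about the time derivative, and Section \ref{s:approx} describes the approximating problems. In Section \ref{s:lemmas} we state three lemmas, which are proved in Sections \ref{s:level}, \ref{s:pull} and \ref{s:osc}. Theorem \ref{t:main} follows in Section \ref{s:reg}. The appendix justifies the first limit in the approximation.

\subsection{Notation}
\begin{itemize}
\item $\nu=2-2\sigma\in(1,2)$ is the order of the diffusion, and $\g=\frac12\min\{\alpha,\nu-1\}$.
\item $\G=\nabla(-\Delta)^{-\sigma}$. With a constant $c_0=c_0(n,\sigma)>0$,
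\[
\G w(x)=\int_{\R^n}[w(y)-w(x)]N(y-x)\,dy,\qquad N(h)=\frac{c_0\,h}{|h|^{n+\nu}} .
\]
By Minkowski's inequality, $\G w\in L^2_{\rm loc}(B_2)$ if $w\in L^\infty(\R^n)\cap H^1(B_2)$.
\item $\Gamma_r=(-r,0]\times B_r$ and $|(t,x)|=\max\{|t|,|x|\}$.
\item $E_t=\{x:(t,x)\in E\}$ and $E^x=\{t:(t,x)\in E\}$ are the slices of a set $E$.
\item $v_\pm=\max\{\pm v,0\}$, and $\one_E$ is the indicator function of $E$.
\item A constant is \emph{universal} if it depends only on $n,\alpha,\sigma,\Lambda$. Unless we say otherwise, $c$ and $C$ are positive and universal.
\end{itemize}

\section{Discretization in time}\label{s:discrete}

We work with the time-discrete equation throughout. Time runs over the lattice $\e\Z$, and each lattice point has mass $\e$. Integrals in time, cylinders, and measures of sets all refer to this lattice. Thus the discrete derivative of \cite{acv17} is
\[
\D_\e v(t)=\int_{s<t}[v(t)-v(s)]K(t,s)\,ds=\e\sum_{s\in\e\Z,\ s<t}[v(t)-v(s)]K(t,s),
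\]
where we have suppressed $x$. The sum converges absolutely for bounded $v$.

\begin{lemma}\label{l:time}
Let $v$ be a bounded function of $t\le0$, and suppose that $I=\{t\le 0:v(t)>0\}$ is finite. Then
\[
\int_I\D_\e v\,dt=\int_I\Bigl[\int_{s<t}v_-(s)K(t,s)\,ds+v(t)\int_{s>t,\ s\notin I}K(s,t)\,ds\Bigr]dt .
\]
The last inner integral includes all positive times $s$.
\end{lemma}

\begin{proof}
By \eqref{e:K} we have $\int_{s<t}K(t,s)\,ds=\int_{s>t}K(s,t)\,ds$. Hence
\[
\D_\e v(t)=\int_{s<t}v_-(s)K(t,s)\,ds+v(t)\int_{s>t}K(s,t)\,ds-\int_{s<t,\ s\in I}v(s)K(t,s)\,ds .
\]
Integrate over $t\in I$, and exchange $s$ and $t$ in the last term.
\end{proof}

\section{The approximating problems}\label{s:approx}

The construction in \cite{acv17} starts from nonnegative classical solutions of
\begin{equation}\label{e:scheme}
\D_\e u-\dv\bigl((u+d)(\G_\zeta u+\delta\nabla u)\bigr)=f\quad\text{in }B_L,\qquad t\in\e\Z\cap(0,T].
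\end{equation}
Here $T/\e$ is an integer, $u=0$ outside $B_L$ for $t>0$, and $u=u_0$ for $t\le0$. The operator $\G_\zeta$ is $\G$ with $N$ replaced by a smoothed kernel $N_\zeta$. We need only that $|N_\zeta|\le C|N|$ and that $N_\zeta\to N$ pointwise as $\zeta\to0$. Both properties hold when the Riesz kernel is mollified, as in \cite{cv11}. The data are regularized by cut-off and mollification. This keeps them nonnegative and increases $\|f\|_{L^\infty}$ and $\|u_0\|_{C^2}$ by at most a fixed factor.

A solution is \emph{obtained by approximation} if it is an iterated limit, in $L^1_{\rm loc}$ and along subsequences, of solutions of \eqref{e:scheme} that have a common bound $M_0$. One first lets $d,\zeta\to0$. Then one lets $L\to\infty$, $\delta\to0$ and $\e\to0$, and removes the regularization of the data. In these limits a lattice function is identified with its piecewise constant extension in time.

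Our estimates are made after the first limit. The next lemma, proved in the appendix, provides the qualitative regularity that they require.

\begin{lemma}\label{l:H1}
Fix $\e,\delta,L$, and let $u$ be a limit of such solutions as $d,\zeta\to0$. For each $t\in\e\Z\cap(0,T]$ we have $u(t,\cdot)\in H^1_{\rm loc}(B_L)$ and, weakly in $B_L$,
\begin{equation}\label{e:visc}
\D_\e u-\dv\bigl(u(\G u+\delta\nabla u)\bigr)=f .
\end{equation}
\end{lemma}

By a diagonal argument, the function $u$ in Theorem \ref{t:main} is the limit, in $L^1_{\rm loc}$ and almost everywhere, of a single sequence $u_k$ of such solutions of \eqref{e:visc}. They satisfy $0\le u_k\le M_0$, and their parameters satisfy $\e_k,\delta_k\to0$ and $L_k\to\infty$.

\section{Continuity: method and lemmas}\label{s:lemmas}

Subtracting a constant from $u$ and rescaling turns the coefficient $u$ into an affine function. We therefore work in the following class.

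\begin{definition}\label{d:norm}
Let $0<\eta\le1/4$ and $R=\eta^{-1/\g}$. A bounded function $w(t,x)$, defined for $t\le0$ in $\e\Z$ and $x\in\R^n$, is an \emph{$\eta$-normalized solution} if the following hold.
\begin{enumerate}
\item[(i)] For $-2<t\le0$ we have $w(t,\cdot)\in H^1(B_2)$ and, weakly in $B_2$,
\[
\D_\e w-\dv\bigl((1-a+aw)(\G w+\delta\nabla w)\bigr)=g .
\]
Here $a\in(0,1]$ and $\delta>0$ are constants, $|g|\le\eta$, and $K$ satisfies \eqref{e:K}.
\item[(ii)] $0\le w\le1$ in $\Gamma_R$, and $\dist(w(t,x),[0,1])\le|(t,x)|^\g$ elsewhere.
\end{enumerate}
\end{definition}

In the three lemmas below, $w$ is $\eta$-normalized and $\e,\delta\le\eta$. We use a single family of barriers,
\[
\phi=\phi_{\lambda,\ell}=\lambda\,(\ell-|x|^2-|t|)_+^2,\qquad 0<\ell\le1,
\]
in two situations:
\[
\begin{array}{llll}
\text{pull-up:}& z=w,& A(z)=1-a+az,&\lambda=1/2;\\[2pt]
\text{pull-down:}& z=1-w,& A(z)=1-az,&\eta\le\lambda\le1/2 .
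\end{array}
\]
In both, $z$ satisfies (ii) and
\begin{equation}\label{e:z}
\D_\e z-\dv\bigl(A(z)(\G z+\delta\nabla z)\bigr)=\pm g\quad\text{in }\Gamma_2 .
\end{equation}
We set
\[
\bar z=\min\{z_+,1\},\qquad v=\phi-\bar z,\qquad E=E_{\lambda,\ell}=\{v>0\},\qquad b=A(\phi).
\]
Then $|v|\le1$, $v=\phi-z$ in $\Gamma_R$, and $E\subset\{\phi>0\}\subset\Gamma_1$. We have $b\ge\phi$ for pull-up and $b\ge1/2$ for pull-down. Also $|\nabla b|\le|\nabla\phi|\le4\sqrt{\lambda\phi}$. So in both cases
\begin{equation}\label{e:b}
\frac{\phi}{2\lambda}\le b\le1,\qquad|\nabla b|\le6\lambda\sqrt b .
\end{equation}

The first lemma is the only place where the equation is tested.

\begin{lemma}[Level set inequality]\label{l:level}
In both situations,
\begin{gather}
\iint_E v\,\bigl(|E^x|^{-\alpha}+b\,|E_t|^{-\nu/n}\bigr)\,dx\,dt\le C\lambda|E|,\label{e:A}\\
\iint_E\Bigl(\int_{-1<s<t}v_-(s,x)\,ds+b(t,x)\int_{B_1}v_-(t,y)\,dy\Bigr)dx\,dt\le C\lambda|E| .\label{e:B}
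\end{gather}
\end{lemma}

Inequality \eqref{e:A} turns smallness of $E$ into a pointwise bound.

\begin{lemma}[Pull-up and pull-down]\label{l:pull}
There is $\kappa(\ell)>0$, depending only on $\ell$ and universal constants, such that in both situations
\[
|E_{\lambda,\ell}|\le\kappa(\ell)\quad\Longrightarrow\quad z\ge\lambda\ell^2/16\ \text{ in }\Gamma_{\ell/8}.
\]
\end{lemma}

Inequality \eqref{e:B} shows that pull-down applies whenever pull-up does not.

\begin{lemma}[Decrease in oscillation]\label{l:osc}
There are universal $\eta,\mu,r_0\in(0,1/4]$ such that either $w\ge\mu$ in $\Gamma_{r_0}$ or $w\le1-\mu$ in $\Gamma_{r_0}$.
\end{lemma}

\section{The level set inequality}\label{s:level}

\begin{proof}[Proof of Lemma \ref{l:level}]
\textbf{First Step: Replacing the coefficient by the barrier.}
Let $\Phi_j$ be the convex function with $\Phi_j(0)=0$ and $\Phi_j'(r)=\min\{jr_+,1\}$. Put $\chi_j=\Phi_j'(v)$, so that $\chi_j\to\one_E$ as $j\to\infty$. At each time, $\chi_j$ belongs to $H^1$ and is supported in $\overline{B}_1$. We use it as a test function in \eqref{e:z}, and sum over the finitely many times in $(-1,0]$.

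In $\Gamma_2$ we have $|A(z)-b|\le|v|$, and therefore
\[
|(A(z)-b)\nabla\chi_j|\le|\nabla v|\,\one_{\{0<v<1/j\}}\longrightarrow0\quad\text{in }L^2 .
\]
Since $\G z+\delta\nabla z\in L^2(\Gamma_1)$, we may replace $A(z)$ by $b$ with an error $o(1)$. Writing $z=\psi-v$ with $\psi=\phi+(z-\bar z)$, we get
\begin{equation}\label{e:tested}
\iint\chi_j\,\D_\e v+\iint b\,\nabla\chi_j\cdot(\G v+\delta\nabla v)=\iint\chi_j\,g_*+o(1),
\end{equation}
where $g_*=\D_\e\psi-\dv\bigl(b(\G\psi+\delta\nabla\psi)\bigr)\mp g$.

We claim that $|g_*|\le C\lambda$ in $\Gamma_1$. The Lipschitz norm of $\phi$ in $t$ and its $C^{1,1}$ norm in $x$ are at most $C\lambda$. Since $\alpha<1<\nu<2$, the functions $\D_\e\phi$, $\G\phi$ and $\nabla\G\phi$ are bounded by $C\lambda$, and so the contribution of $\phi$ is at most $C\lambda$. The function $z-\bar z$ vanishes in $\Gamma_R$ and is bounded by $|(t,x)|^\g$ elsewhere. Its contribution is at most
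\[
C\bigl(R^{\g-\alpha}+R^{\g+1-\nu}\bigr)\le CR^{-\g}=C\eta .
\]
As $|g|\le\eta\le\lambda$, the claim follows.

The viscous term in \eqref{e:tested} has a good sign, because $\nabla\chi_j\cdot\nabla v\ge0$. Consequently
\begin{equation}\label{e:step1}
\iint_E\D_\e v+\limsup_{j\to\infty}\iint b\,\nabla\chi_j\cdot\G v\le C\lambda|E| .
\end{equation}

\textbf{Second Step: The spatial term.}
Fix $t$ and drop it from the notation. Consider the convexity remainder
\[
P_j(x,y)=\Phi_j(v(y))-\Phi_j(v(x))-\Phi_j'(v(x))\,[v(y)-v(x)] .
\]
It satisfies
\begin{equation}\label{e:P}
0\le P_j\le2\bigl(\one_{E_t}(x)+\one_{E_t}(y)\bigr),\qquad P_j\le j\,|v(x)-v(y)|^2,
\end{equation}
and $\nabla_xP_j=-[v(y)-v(x)]\nabla\chi_j(x)$. One integration by parts in $x$ gives
\begin{equation}\label{e:parts}
\int b\,\nabla\chi_j\cdot\G v\,dx=-\iint b(x)N(y-x)\cdot\nabla_xP_j\,dx\,dy=\iint P_j\,J\,dx\,dy,
\end{equation}
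where, with $h=y-x$,
\[
J(x,y)=\dv_x\bigl[b(x)N(y-x)\bigr]=c_0\,\frac{\nu\,b(x)+\nabla b(x)\cdot h}{|h|^{n+\nu}} .
\]
To justify this, insert a cut-off that vanishes for $|h|<r$ and equals $1$ for $|h|>2r$. The extra term is at most $C\iint_{|h|<2r}P_j|h|^{-n-\nu}$. It tends to zero with $r$, by \eqref{e:P} and because $v\in H^1(B_2)$ and $\nu<2$. At infinity, $|N|+|J|\le C|h|^{1-n-\nu}$ is integrable and there is no boundary term.

By \eqref{e:b}, both $b$ and $\sqrt b$ have Lipschitz constant at most $6\lambda$, and
\[
|\nabla b(x)\cdot h|\le b(x)+C\lambda\min\{|h|,|h|^2\},\qquad b(y)\le2b(x)+C\lambda\min\{|h|,|h|^2\}.
\]
Since $\nu>1$, these give
\begin{equation}\label{e:J}
J(x,y)\ge c\,\frac{b(x)+b(y)}{|h|^{n+\nu}}-C\lambda\,\frac{\min\{|h|,|h|^2\}}{|h|^{n+\nu}} .
\end{equation}
The last fraction is integrable over $\R^n$. By \eqref{e:P}, it contributes at most $C\lambda|E_t|$ to \eqref{e:parts}.

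As $j\to\infty$, $P_j$ tends to $v_+(y)-\one_{E_t}(x)v(y)$. This equals $|v(y)|$ if exactly one of $x,y$ lies in $E_t$, and is zero otherwise. We apply Fatou's lemma to the first term of \eqref{e:J}, and exchange $x$ and $y$ in the part where $y\in E_t$. The result is
\[
\liminf_{j\to\infty}\int b\,\nabla\chi_j\cdot\G v\,dx\ge c\int_{E_t}b(x)\int_{y\notin E_t}\frac{v(x)+v_-(y)}{|x-y|^{n+\nu}}\,dy\,dx-C\lambda|E_t| .
\]

\textbf{Third Step: Collecting the terms.}
Insert this bound and Lemma \ref{l:time} into \eqref{e:step1}. Using \eqref{e:K}, we obtain
\begin{multline*}
\iint_E\Bigl[\int_{s<t}\frac{v_-(s,x)}{(t-s)^{1+\alpha}}\,ds+\int_{s>t,\ s\notin E^x}\frac{v(t,x)}{(s-t)^{1+\alpha}}\,ds\\
+b(t,x)\int_{y\notin E_t}\frac{v(t,x)+v_-(t,y)}{|x-y|^{n+\nu}}\,dy\Bigr]dx\,dt\le C\lambda|E| .
\end{multline*}
Every term is nonnegative. Those containing $v_-$ give \eqref{e:B}.

For \eqref{e:A}, note that $|E^x|$ is a multiple of $\e$. So the lattice interval $(t,t+2|E^x|\,]$ has measure $2|E^x|$, and at least half of it lies outside $E^x$. Likewise, at least half of the ball of volume $2|E_t|$ centered at $x$ lies outside $E_t$. Hence
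\[
\int_{s>t,\ s\notin E^x}\frac{ds}{(s-t)^{1+\alpha}}\ge c|E^x|^{-\alpha},\qquad\int_{y\notin E_t}\frac{dy}{|x-y|^{n+\nu}}\ge c|E_t|^{-\nu/n},
\]
and \eqref{e:A} follows.
\end{proof}

\section{Pull-up and pull-down}\label{s:pull}

\begin{proof}[Proof of Lemma \ref{l:pull}]
Let $\ell_k=\ell(1+2^{-k})/2$, $d_k=\ell_k-\ell_{k+1}=2^{-k-2}\ell$, and $m_k=|E_{\lambda,\ell_k}|$. The sequence $m_k$ is nonincreasing, and we may assume $0<m_k\le1$.

Fix $k$, and let $E,v,b$ correspond to $\phi_{\lambda,\ell_k}$. On the smaller set $E'=E_{\lambda,\ell_{k+1}}$ we have
\[
v\ge\phi_{\lambda,\ell_k}-\phi_{\lambda,\ell_{k+1}}\ge\lambda d_k^2,
\]
and $b\ge d_k^2/2$ by \eqref{e:b}. Thus $\lambda$ cancels in \eqref{e:A}, and
\begin{equation}\label{e:slices}
\iint_{E'}\bigl(|E^x|^{-\alpha}+|E_t|^{-\nu/n}\bigr)\,dx\,dt\le Cd_k^{-4}m_k .
\end{equation}
By Chebyshev's inequality, the product set
\[
\{t:|E_t|>m_k^{1/4}\}\times\{x:|E^x|>m_k^{1/4}\}
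\]
has measure at most $m_k^{3/2}$. Outside it, the integrand in \eqref{e:slices} is at least $m_k^{-\theta}$, where $\theta=\frac14\min\{\alpha,\nu/n\}$. Therefore
\[
m_{k+1}\le m_k^{3/2}+Cd_k^{-4}m_k^{1+\theta}\le C_1\ell^{-4}\,16^k\,m_k^{1+\theta}
\]
with a universal $C_1\ge1$. Set $\kappa(\ell)=(\ell^4/C_1)^{1/\theta}16^{-1/\theta^2}$. If $m_0\le\kappa(\ell)$, induction gives $m_k\le16^{-k/\theta}\kappa(\ell)\to0$. Hence $z\ge\phi_{\lambda,\ell/2}$ almost everywhere in $\Gamma_1$. In $\Gamma_{\ell/8}$ this barrier is at least $\lambda\ell^2/16$.
\end{proof}

\section{Decrease in oscillation}\label{s:osc}

\begin{proof}[Proof of Lemma \ref{l:osc}]
Let $\kappa_0=\kappa(1/2)$ and $S=\{w<\phi_{1/2,1/2}\}\cap\Gamma_1$. If $|S|\le\kappa_0$, pull-up gives $w\ge1/128$ in $\Gamma_{1/16}$.

Suppose instead that $|S|>\kappa_0$. Put $\ell=\min\{1/4,\kappa_0/(4|B_1|)\}$ and $\eta=\min\{\ell,\lambda^2\}$, where $\lambda\le1/2$ is chosen below. Since $\e\le\ell$, the lattice interval $(-\ell,0]$ has measure at most $2\ell$. So $S'=S\cap\{t\le-\ell\}$ has measure at least $\kappa_0/2$.

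We now take $z=1-w$. Let $E,v$ correspond to the barrier $\phi_{\lambda,1}$, and let $E',v'$ correspond to $\phi_{\lambda^2,\ell}$. Pick $(s,y)\in S'$ and $(t,x)\in E'$. Then
\[
-1/2<s\le-\ell<t,\qquad|x|^2<1/4 .
\]
Since $z(s,y)>7/8$, we have $v_-(s,y)\ge1/4$. Now consider the corner point $(s,x)$. If it is not in $E$, then $z(s,x)\ge\phi_{\lambda,1}(s,x)\ge\lambda/16$. Since $\phi_{\lambda^2,\ell}(s,x)=0$, this means $v'_-(s,x)\ge\lambda/16$. In either case,
\[
1\le4\cdot\one_E(s,x)\,v_-(s,y)+\frac{16}{\lambda}\,v'_-(s,x).
\]
Integrate over $(s,y)\in S'$ and $(t,x)\in E'$. Apply \eqref{e:B} to each barrier, recalling that $b\ge1/2$ and $|\Gamma_1|\le2|B_1|$:
\begin{align*}
\frac{\kappa_0}2|E'|&\le C\iint_E\int_{B_1}v_-(s,y)\,dy\,dx\,ds+\frac C\lambda\iint_{E'}\int_{-1<s<t}v'_-(s,x)\,ds\,dx\,dt\\
&\le C\lambda+\frac C\lambda\,\lambda^2 .
\end{align*}
Neither $\kappa_0$ nor $\kappa(\ell)$ depends on $\lambda$, so we can fix a universal $\lambda$ for which $|E'|\le\kappa(\ell)$. Pull-down then gives $1-w\ge\lambda^4\ell^2/16$ in $\Gamma_{\ell/8}$; indeed it gives the larger bound $\lambda^2\ell^2/16$. The lemma holds with $\mu=\lambda^2\ell^2/16$ and $r_0=\ell/8$.
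\end{proof}

\section{Proof of regularity}\label{s:reg}

From now on $\eta,\mu,r_0$ are the constants of Lemma \ref{l:osc}, and $R=\eta^{-1/\g}$. Oscillations are essential oscillations.

\begin{proposition}\label{p:decay}
There is a universal $\beta\in(0,1)$ such that every $\eta$-normalized solution, with any $\e,\delta>0$, satisfies
\[
\osc_{\Gamma_r}w\le C(r+\e+\delta)^\beta\qquad\text{for }0<r\le1 .
\]
\end{proposition}

\begin{proof}
Let $\rho=r_0/R$ and $\omega=\rho^{2/\alpha}$. Note that $\rho^{\nu-1}\le\rho^\g\le1/4$.

Suppose that $\e,\delta\le\eta$. By Lemma \ref{l:osc}, $m\le w\le m+1-\mu$ in $\Gamma_{r_0}$ for some $m\in\{0,\mu\}$. Define
\[
q=1-a+a(m+1-\mu),\qquad\tau^\alpha=\frac{\rho^\nu}q,\qquad\tilde w(t,x)=\frac{w(\tau t,\rho x)-m}{1-\mu}.
\]
Then $1-\mu\le q\le1$, and so $\omega\le\tau\le\tau^\alpha\le\rho/2$.

We check that $\tilde w$ is again $\eta$-normalized. It satisfies (i) with the kernel $\tau^{1+\alpha}K(\tau t,\tau s,\rho x)$ and with
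\[
\tilde a=\frac{a(1-\mu)}q,\qquad\tilde g=\frac{\tau^\alpha g(\tau t,\rho x)}{1-\mu},\qquad\tilde\e=\frac\e\tau\le\frac\e\omega,\qquad\tilde\delta=\rho^{\nu-2}\delta\le\frac\delta\omega .
\]
As for (ii), $0\le\tilde w\le1$ in $\Gamma_R$ because $\rho R=r_0$. Outside $\Gamma_R$ we have $|(t,x)|^\g\ge4$, and so
\[
\dist(\tilde w,[0,1])\le\frac{\rho^\g|(t,x)|^\g+\mu}{1-\mu}\le\frac12|(t,x)|^\g+1\le|(t,x)|^\g .
\]

If $\e+\delta\le\eta\,\omega^j$, this rescaling can be performed $j$ times. Each step shrinks space and time by factors no smaller than $\omega$. Hence
\[
\osc_{\Gamma_{\omega^j}}w\le(1-\mu)^j=\omega^{j\beta},\qquad\beta=\frac{\log(1-\mu)}{\log\omega}.
\]
Take the largest $j\ge0$ with $\omega^j\ge r+(\e+\delta)/\eta$. If there is no such $j$, the estimate follows from $0\le w\le1$ in $\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $u_k\to u$ be the sequence from Section \ref{s:approx}. For $t\le0$, $u_k$ equals its initial datum $u_{0,k}$, so $\D_{\e_k}u_k=0$ there. Thus $u_k$ solves \eqref{e:visc} for $t\le0$ as well, with right-hand side $-\dv\bigl(u_{0,k}(\G u_{0,k}+\delta_k\nabla u_{0,k})\bigr)$. For all $t\le T$ the right-hand side is therefore bounded by
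\[
F=C\bigl(\|f\|_{L^\infty}+\|u_0\|_{C^2}^2\bigr).
\]

Call a number $M\ge1+F$ \emph{admissible} if, on each compact subset of $(-\infty,T]\times\R^n$, we have $u_k\le M$ for all large $k$. Given such an $M$ and a point $(t_0,x_0)$ with $t_0\le T$ in $\e_k\Z$, set
\[
w(t,x)=M^{-1}u_k(t_0+\tau_0t,\ x_0+\eta x),\qquad\tau_0^\alpha=\eta^\nu/M .
\]
Let $(t_0,x_0)$ range over a compact set, and let $k$ be large. Then $w$ satisfies (i) of Definition \ref{d:norm} with $a=1$, time step $\e_k/\tau_0$ and viscosity $\eta^{\nu-2}\delta_k$. It also satisfies (ii). Indeed, with $R'=\max\{R,M_0^{1/\g}\}$, admissibility gives $0\le w\le1$ in $\Gamma_{R'}$, while outside $\Gamma_{R'}$ we have $0\le w\le M_0\le|(t,x)|^\g$.

Apply Proposition \ref{p:decay}, with $t_0$ the later of two given times. On each compact set and for large $k$, we obtain almost everywhere
\begin{equation}\label{e:final}
|u_k(t,x)-u_k(s,y)|\le C_M\bigl(|t-s|+|x-y|+\e_k+\delta_k\bigr)^\beta,
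\end{equation}
where $C_M$ depends only on $M$ and universal constants. Letting $k\to\infty$ shows that $u$, extended by $u_0$ for $t<0$, is $C^\beta$ on $(-\infty,T]\times\R^n$ with constant $C_M$.

It remains to choose $M$. The value $1+F+M_0$ is admissible, so $u$ is continuous and $u(0,\cdot)=u_0$. Moreover, \eqref{e:final} and convergence in $L^1_{\rm loc}$ imply that $u_k\to u$ in $L^\infty$ on compact sets. Hence $M=1+F+\|u\|_{L^\infty}$ is also admissible, and this choice gives the stated dependence of the constant.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:H1}]
Let $u$ solve \eqref{e:scheme} with $d\le1$. Fix a time $t>0$ and a function $\xi\in C_c^\infty(B_L)$. In this proof, constants may depend on everything except $d$ and $\zeta$. Put $X=\|\xi\nabla u\|_{L^2}$. From
\[
\xi(x)[u(x+h)-u(x)]=(\xi u)(x+h)-(\xi u)(x)-u(x+h)[\xi(x+h)-\xi(x)]
\]
we get
\begin{equation}\label{e:diff}
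\bigl\|\xi\,[u(\cdot+h)-u]\bigr\|_{L^2}\le C\min\{1,(1+X)|h|\}.
\end{equation}
Since $|N_\zeta(h)|\le C|h|^{1-n-\nu}$, Minkowski's inequality gives $\|\xi\,\G_\zeta u\|_{L^2}\le C(1+X)^{\nu-1}$.

Test \eqref{e:scheme} with $\xi^2\log U$, where $U=(u+d)/(M_0+1)\in(0,1]$. We have $f\ge0$, and $\D_\e u\le Cu$ because $u\ge0$ at earlier times. Therefore
\begin{align*}
\int(\G_\zeta u+\delta\nabla u)\cdot\bigl(\xi^2\nabla u+2\xi\,(u+d)\log U\,\nabla\xi\bigr)&=\int(f-\D_\e u)\,\xi^2\log U\\
&\le C\int\xi^2u\,|\log U| .
\end{align*}
The function $(u+d)\log U$ is bounded, so Cauchy--Schwarz gives $\delta X^2\le C(1+X)^\nu$. As $\nu<2$, we conclude that $X\le C$.

Now let $d,\zeta\to0$. The solutions converge strongly in $L^2$, and by the bound on $X$ they converge weakly in $H^1_{\rm loc}(B_L)$. By \eqref{e:diff} and dominated convergence in $h$, the functions $\xi\,\G_\zeta u$ converge in $L^2$ to $\xi\,\G$ of the limit. So every term in the weak form of \eqref{e:scheme} passes to the limit, and we obtain \eqref{e:visc}.
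\end{proof}

\end{document}
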